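\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
{\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}}

\newcommand{\R}{\mathbb R}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\es}{\emptyset}
\newcommand{\sse}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\e}{\epsilon}
\newcommand{\kp}{\kappa}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\Red}{\mathcal R}
\newcommand{\Blue}{\mathcal B}
\newcommand{\price}{\mathsf{Price}}

\title{Optimal Approximation Algorithms for Stackelberg Vertex-Cover Pricing\\ in Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

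\begin{document}
\maketitle

\begin{abstract}
We consider the {\em Stackelberg vertex-cover} problem in {\em bipartite graphs}. Some vertices
have fixed costs, and the others belong to a leader, who chooses their prices. A follower then buys
a cheapest vertex cover, and the leader collects the prices of her vertices in that cover. Briest,
Hoefer and Krysta showed that revenue can be maximized in polynomial time if all of the leader's
vertices lie on one side of the bipartition, and they gave a $2$-approximation algorithm for the
general case.

We determine the approximability of the problem. We give a $\frac32$-approximation algorithm, and
we prove that, for every $\e>0$, it is NP-hard to achieve a factor of $\frac32-\e$. The hardness
holds even if all fixed costs are $1$ and {\em only one} of the leader's vertices lies on the second
side. Both results come from an exact formula for the revenue that can be earned by selling a
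prescribed set of vertices. The formula also shows that the leader can always collect two thirds of
the total saving that her vertices offer the follower, and this fraction is best possible. The same
bounds hold for pricing the terminal arcs of a minimum-cut instance. Finally, for the special case
of trees, we show that the problem is NP-hard and admits a fully polynomial-time approximation
scheme.
\end{abstract}

\section{Introduction}\label{intro}
A seller often controls only some of the resources that a customer needs, and competes with
alternatives whose costs she cannot influence. {\em Stackelberg pricing} problems, which go back to
the toll-setting model of Labb\'e, Marcotte and Savard~\cite{LMS98}, describe this situation. A
{\em leader} prices her resources. A {\em follower} then solves a combinatorial minimization problem
over all resources and pays the leader for those of hers that he uses. The leader wants to maximize
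this payment. Such problems are usually NP-hard even when the follower's problem is easy, so one
looks for a {\em $\rho$-approximation algorithm}, that is, a polynomial-time algorithm whose prices
earn at least a $1/\rho$-fraction of the optimal revenue.

Briest, Hoefer and Krysta~\cite{BHK12} gave a logarithmic approximation for a general class of
these problems, and identified {\em vertex cover in bipartite graphs} as a follower's problem for
which one can do much better. If all priceable vertices are on the same side of the bipartition,
then optimal prices can be found by maximum-flow computations. Treating the two sides separately
gives a $2$-approximation in general. The two-sided problem was later shown to be
NP-hard~\cite{JPS22}. To our knowledge, the factor of $2$ has not been improved, and no lower bound
close to it has been proved.

\medskip
\noindent{\bf Our results.\ }
We close this gap. Let $\Delta$ be the amount that the follower saves if all of the leader's
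vertices are free, compared with the case where none of them is available. No pricing earns more
than $\Delta$. Our main theorem is proved in Sections~\ref{alg} and~\ref{hard}.

\begin{theorem}\label{main}
Consider the Stackelberg vertex-cover problem in bipartite graphs.

\noindent
(i) One can compute in polynomial time prices that earn at least $\frac23\Delta$. In particular,
there is a $\frac32$-approximation algorithm.

\noindent
(ii) For every $\e>0$, it is NP-hard to approximate the optimal revenue within a factor of
$\frac32-\e$. This holds even if every fixed cost is $1$ and one side of the bipartition contains
exactly one priceable vertex.
\end{theorem}

Thus one priceable vertex on the second side takes the problem from being exactly solvable to being
as hard to approximate as the general case. The fraction $\frac23$ in part (i) cannot be improved
even with unlimited computation, as a path with six vertices shows (Remark~\ref{tight}).

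The proof rests on a formula for the optimal revenue (Lemma~\ref{formula}). Suppose that the leader
wants to sell a set $S$ of vertices on the left and a set $T$ on the right. She cannot charge more
for $S$ than the follower would lose by doing without $S$ while keeping $T$, and likewise for $T$.
We show that {\em both bounds can be met at once}. Vertices on the same side are complements, so
marginal-value prices extract the entire value of $S$, and similarly of $T$. Vertices on opposite
sides are substitutes, so a follower who gains nothing by dropping vertices on one side also gains
nothing by dropping vertices on both. Our algorithm tries three choices: sell the left side, sell
the right side, or sell both. By the formula, the three revenues add up to exactly $2\Delta$.

For the lower bound, we use the formula in the other direction. With one priceable vertex on the
right, withholding vertices on the left loses some revenue there, but makes the right vertex more
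valuable. We arrange that the net gain is the difference of two coverage functions, which is hard to
maximize. A variant of the construction gives hardness on trees. We match it with an approximation
scheme in Section~\ref{trees}.

\begin{theorem}\label{t-trees}
On trees, the Stackelberg vertex-cover problem is NP-hard, and it admits a fully polynomial-time
approximation scheme (FPTAS).
\end{theorem}

\medskip
\noindent{\bf Related work.\ }
The closest work is that of Briest, Hoefer and Krysta~\cite{BHK12}. The upper bound $\Delta$ is
theirs, and our first two candidate solutions are one-sided solutions of the kind that they compute.
What we add on the algorithmic side is the treatment of solutions that sell on both sides.
Ba\"{\i}ou and Barahona~\cite{BB16} gave a faster algorithm for the one-sided case. Jungnitsch, Peis
and Schr\"oder~\cite{JPS22} studied the related maximum-closure game and established the NP-hardness
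mentioned above. Eickhoff, Kauther and Peis~\cite{EKP23} solved the two-sided problem on paths in
linear time; Theorem~\ref{t-trees} shows that, unless $\mathrm P=\mathrm{NP}$, no polynomial-time
exact algorithm exists for all trees. For other follower's problems, such as shortest paths and
spanning trees, see~\cite{RSM05,CDF11}.

We use several standard ideas. Our prices on each side are given by Edmonds' greedy
rule~\cite{Edm70}, or equivalently by a marginal vector of a convex game~\cite{Sha71}. The covering
problem in our reduction is a normalized form of the red--blue and positive--negative set-cover
problems~\cite{CDKM00,Mie08}, whose connection with label cover is well known; see
also~\cite{DS04}. We need a particular additive gap, so we prove it in Appendix~\ref{app}. The
dynamic program in Section~\ref{trees} is routine. The point there is a rounding of the costs whose
error is small compared with $\Delta$.

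\section{Problem definition and preliminaries}\label{prelim}

\paragraph{Stackelberg vertex cover.}
We are given a bipartite graph $G=(V,E)$ with sides $A$ and $B$. The vertex set is partitioned into
a set $F$ of {\em fixed-cost} vertices, with rational costs $c(v)\ge0$, and a set $P$ of
{\em priceable} vertices. We write $P_A=P\cap A$ and $P_B=P\cap B$. As usual, we assume that $F$ is a
vertex cover, since the revenue is unbounded otherwise. For a function $f$ and a set $U$, we write
$f(U)=\sum_{v\in U}f(v)$ when $f$ is a cost, price or weight function.

The leader chooses prices $p:P\to\R_+$. The follower buys a vertex cover $C$ that minimizes
$c(C\cap F)+p(C\cap P)$, breaking ties in favor of the leader. The leader's revenue is
$\rev(p)=p(C\cap P)$, and $\OPT=\sup_p\rev(p)$. A cheapest cover of a bipartite graph can be found by
a minimum-cut computation, and the tie-breaking can be implemented by lowering all prices by a
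sufficiently small common factor. So $\rev(p)$ is computable in polynomial time.

\paragraph{The residual cost function.}
For $S\sse P_A$ and $T\sse P_B$, define
\[
\kp(S,T)=\min\bigl\{c(C\cap F):\ C\text{ is a vertex cover of }G,\ C\cap P\sse S\cup T\bigr\}.
\]
This is what the follower spends if $S\cup T$ is free and the remaining priceable vertices are
unavailable. The function $\kp$ is finite, nonnegative, nonincreasing in both arguments, and
computable in polynomial time. The saving $\Delta$ from the introduction is
\[
\Delta=\kp(\es,\es)-\kp(P_A,P_B).
\]
Given prices $p$, let $\Phi_p(S,T)=\kp(S,T)+p(S)+p(T)$.

\begin{claim}\label{follower}
The revenue $\rev(p)$ is the maximum of $p(S)+p(T)$ over all minimizers $(S,T)$ of $\Phi_p$.
Consequently, $\OPT\le\Delta$.
\end{claim}
\begin{proof}
Any cover $C$ costs at least $\Phi_p(C\cap P_A,C\cap P_B)$. Conversely, if $C$ attains $\kp(S,T)$,
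then $C\cup S\cup T$ is a cover that costs exactly $\Phi_p(S,T)$ and pays the leader $p(S)+p(T)$. So
the minimizers of $\Phi_p$ are precisely the priceable parts of the cheapest covers. A minimizer
satisfies $\Phi_p(S,T)\le\Phi_p(\es,\es)$, and hence
$p(S)+p(T)\le\kp(\es,\es)-\kp(S,T)\le\Delta$.
\end{proof}

Bipartiteness enters through the following standard uncrossing inequality.

\begin{claim}\label{uncross}
For all $S,S'\sse P_A$ and $T,T'\sse P_B$,
\[
\kp(S,T)+\kp(S',T')\ \ge\ \kp(S\cap S',T\cup T')+\kp(S\cup S',T\cap T').
\]
\end{claim}
\begin{proof}
Let $C$ and $C'$ attain $\kp(S,T)$ and $\kp(S',T')$, and put
\[
C_1=(C\cap C'\cap A)\cup\bigl((C\cup C')\cap B\bigr),\qquad
C_2=\bigl((C\cup C')\cap A\bigr)\cup(C\cap C'\cap B).
\]
Consider an edge $ab$ with $a\in A$ and $b\in B$. If $b\notin C\cup C'$, then $a\in C\cap C'$. So
$C_1$ is a cover, and by symmetry so is $C_2$. These two covers are feasible for the two terms on
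the right-hand side. Every vertex occurs as often in $C_1,C_2$ as in $C,C'$, so the total fixed cost
is unchanged.
\end{proof}

Taking $T=T'$ shows that $\kp$ is submodular in its first argument. Taking $S=S'$ shows the same for
the second.

\section{The main algorithm and its applications}\label{alg}
Claim~\ref{follower} lets us separate two questions: which vertices should be sold, and at what
prices? The second question has an exact answer. Define
\begin{equation}\label{Rdef}
R(S,T)=\bigl[\kp(\es,T)-\kp(S,T)\bigr]+\bigl[\kp(S,\es)-\kp(S,T)\bigr].
\end{equation}
The first bracket is the value of $S$ to a follower who already has $T$, and the second is the value
of $T$ to a follower who already has $S$. The procedure $\price(S,T)$ below earns $R(S,T)$, and no
prices under which the follower buys exactly $S\cup T$ earn more. The first question is NP-hard, and
Algorithm~\ref{mainalg} answers it by trying three pairs.

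\begin{algorithm}[ht!]
\caption{Two-sided vertex-cover pricing}\label{mainalg}
\begin{algorithmic}[1]
\STATE Evaluate $R$ at the three pairs $(P_A,\es)$, $(\es,P_B)$ and $(P_A,P_B)$.
\STATE Return $\price(S,T)$, where $(S,T)$ is a pair with the largest value.
\end{algorithmic}
\smallskip
{\boldmath $\price(S,T)$}
\begin{algorithmic}[1]
\STATE Order $S$ arbitrarily as $s_1,s_2,\ldots$, and let $S_j=\{s_1,\ldots,s_j\}$, with $S_0=\es$.
Set $p(s_j)=\kp(S_{j-1},T)-\kp(S_j,T)$.
\STATE Order $T$ arbitrarily as $t_1,t_2,\ldots$, and let $T_j=\{t_1,\ldots,t_j\}$, with $T_0=\es$.
Set $p(t_j)=\kp(S,T_{j-1})-\kp(S,T_j)$.
\STATE Set $p(v)=\kp(\es,\es)+1$ for every $v\in P\sm(S\cup T)$.
\end{algorithmic}
\end{algorithm}

\paragraph{Analysis.}
The algorithm evaluates $\kp$ a total of $O(|P|+1)$ times. All its prices are nonnegative, because
$\kp$ is nonincreasing.

\begin{lemma}\label{formula}
(i) For any prices $p$ and any minimizer $(S,T)$ of $\Phi_p$, we have $p(S)+p(T)\le R(S,T)$.

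\noindent
(ii) For any $(S,T)$, the prices $p=\price(S,T)$ satisfy $\rev(p)\ge R(S,T)$.

\noindent
Hence $\OPT=\max_{S\sse P_A,\,T\sse P_B}R(S,T)$.
\end{lemma}
\begin{proof}
For part (i), the inequality $\Phi_p(S,T)\le\Phi_p(\es,T)$ bounds $p(S)$ by the first bracket
in~\eqref{Rdef}. The inequality $\Phi_p(S,T)\le\Phi_p(S,\es)$ bounds $p(T)$ by the second.

For part (ii), the prices telescope, so $p(S)$ and $p(T)$ equal the two brackets. By
Claim~\ref{follower}, it suffices to show that $(S,T)$ minimizes $\Phi_p$.

First suppose that the follower drops vertices on one side only. Let $S'\sse S$. For $s_j\in S'$,
submodularity of $\kp(\cdot,T)$, applied to the sets $S'\cap S_j$ and $S_{j-1}$, gives
\[
\kp(S'\cap S_j,T)-\kp(S'\cap S_{j-1},T)\ \ge\ \kp(S_j,T)-\kp(S_{j-1},T)\ =\ -p(s_j).
\]
Summing over $s_j\in S'$ yields $\kp(S',T)+p(S')\ge\kp(\es,T)=\kp(S,T)+p(S)$. That is,
$\Phi_p(S',T)\ge\Phi_p(S,T)$. In the same way, $\Phi_p(S,T')\ge\Phi_p(S,T)$ for every $T'\sse T$.

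Next suppose that he drops vertices on both sides, keeping $S'\sse S$ and $T'\sse T$. By
Claim~\ref{uncross}, $\kp(S',T')+\kp(S,T)\ge\kp(S',T)+\kp(S,T')$. Adding
$p(S)+p(S')+p(T)+p(T')$ to both sides, and using the previous paragraph, we get
\[
\Phi_p(S',T')\ \ge\ \Phi_p(S',T)+\Phi_p(S,T')-\Phi_p(S,T)\ \ge\ \Phi_p(S,T).
\]

Finally, any pair that uses a priceable vertex outside $S\cup T$ has $\Phi_p$-value larger than
$\kp(\es,\es)=\Phi_p(\es,\es)$, and we have just shown that $\Phi_p(\es,\es)\ge\Phi_p(S,T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By~\eqref{Rdef}, the three candidates have values
\begin{align*}
R(P_A,\es)&=\kp(\es,\es)-\kp(P_A,\es),\\
R(\es,P_B)&=\kp(\es,\es)-\kp(\es,P_B),\\
R(P_A,P_B)&=\kp(P_A,\es)+\kp(\es,P_B)-2\kp(P_A,P_B).
\end{align*}
Their sum is $2\kp(\es,\es)-2\kp(P_A,P_B)=2\Delta$. By Lemma~\ref{formula} and
Claim~\ref{follower}, Algorithm~\ref{mainalg} therefore earns at least
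$\frac23\Delta\ge\frac23\OPT$.
\end{proof}

\begin{remark}\label{tight}
Consider the path with vertices $z,a,x,y,b,z'$ in this order, where $a$ and $b$ are priceable and
the other four vertices have cost $1$. The vertices $a$ and $b$ are on opposite sides. We have
$\kp(\es,\es)=4$, $\kp(\{a\},\es)=\kp(\es,\{b\})=2$ and $\kp(\{a\},\{b\})=1$. So $\Delta=3$, whereas
Lemma~\ref{formula} gives $\OPT=2$.
\end{remark}

\begin{remark}
The guarantee does not depend on the conventions of the model. The proofs of Claim~\ref{follower}
and Lemma~\ref{formula}(i) allow negative prices, so subsidies do not increase $\OPT$. Favorable
tie-breaking is not essential either. Let $U$ be the set sold at prices $p$, let $0<\eta<1$, and let
$U'$ be the priceable part of {\em any} cheapest cover at prices $(1-\eta)p$. Adding the two
optimality inequalities gives $p(U')\ge p(U)$. So the prices $(1-\eta)p$ earn at least
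$(1-\eta)\rev(p)$, however ties are broken.
\end{remark}

\subsection{Application to minimum cuts}
Suppose that the follower buys a minimum $s$-$t$ cut in a directed network, and that every priceable
arc leaves $s$ or enters $t$. Assume that some cut contains no priceable arc. Let $P_A$ be the set of
priceable arcs leaving $s$, and $P_B$ the set of those entering $t$. Let $\kp(S,T)$ be the least
fixed cost of a cut whose priceable arcs all lie in $S\cup T$.

The minimum cut has cost $\min\Phi_p$, as before. If $(S,T)$ is a minimizer, then a cut attaining
$\kp(S,T)$ pays the leader exactly $p(S)+p(T)$, since it would otherwise cost less than $\min\Phi_p$.
So Claim~\ref{follower} holds. For Claim~\ref{uncross}, let $Q$ and $Q'$ be the source sides of cuts
attaining $\kp(S,T)$ and $\kp(S',T')$. Then $Q\cup Q'$ is feasible for $(S\cap S',T\cup T')$ and
$Q\cap Q'$ is feasible for $(S\cup S',T\cap T')$, and the inequality follows from submodularity of
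the cut function. The analysis above used only these two claims and the monotonicity of $\kp$.

Conversely, the usual reduction from bipartite vertex cover to minimum cut has an arc $(s,a)$ for
each $a\in A$, an arc $(b,t)$ for each $b\in B$, and an arc of fixed cost $c(F)+1$ for each edge. It
preserves $\kp$, and hence $\OPT$. Together with Theorem~\ref{main}(ii), this gives the following.

\begin{corollary}
Stackelberg pricing of the terminal arcs of a minimum-cut instance has a $\frac32$-approximation
algorithm, and it is NP-hard to approximate within $\frac32-\e$ for every $\e>0$.
\end{corollary}

\section{A matching hardness result}\label{hard}
Both of our reductions have a single priceable vertex $b$ on the right. It is convenient to describe
a solution by the set $X=P_A\sm S$ of left vertices that the leader {\em withholds}. In the next
lemma, $r(X)$ is the revenue that she gives up by withholding $X$, and $g(X)$ is the extra amount
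that she can then charge for $b$.

\begin{lemma}\label{onevertex}
Let $P_B=\{b\}$. Suppose that there are numbers $K,W\ge0$ and functions $r:2^{P_A}\to\R_+$ and
$g:2^{P_A}\to[0,W]$, with $r(\es)=g(\es)=0$, such that for every $X\sse P_A$,
\[
\kp(P_A\sm X,\{b\})=K+r(X)\qquad\text{and}\qquad\kp(P_A\sm X,\es)=K+W+r(X)+g(X).
\]
Then $\OPT=r(P_A)+W+\max_{X\sse P_A}\bigl(g(X)-r(X)\bigr)$.
\end{lemma}
\begin{proof}
Substituting into~\eqref{Rdef} gives
\begin{align*}
R(P_A\sm X,\{b\})&=r(P_A)+W+g(X)-r(X),\\
R(P_A\sm X,\es)&=r(P_A)-r(X)+g(P_A)-g(X)\ \le\ r(P_A)+W.
\end{align*}
The first expression equals $r(P_A)+W$ at $X=\es$, so it is never necessary to use the second. Now
apply Lemma~\ref{formula}.
\end{proof}

A {\em red--blue system} consists of a finite ground set $\Omega$ and two nonempty families $\Red$
and $\Blue$ of subsets of $\Omega$, called red and blue sets. Repeated sets are allowed, and every
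red set must be nonempty. For $X\sse\Omega$, let $r(X)$ be the fraction of the red sets that
intersect $X$, and let $g(X)$ be the fraction of the blue sets that do. The {\em value} of the system
is $\max_X\bigl(g(X)-r(X)\bigr)$, which lies in $[0,1]$. The following lemma is proved in
Appendix~\ref{app}.

\begin{lemma}\label{gap}
For every fixed integer $h\ge4$, it is NP-hard to distinguish red--blue systems of value at least
$1-\frac1h$ from those of value at most $\frac2h$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Given a red--blue system, we build a graph with $P_A=\Omega$ and $P_B=\{b\}$. Its fixed-cost
vertices and its edges are as follows.
\begin{itemize}
\item For each red set $Q$, there is a vertex $z_Q\in B$ of cost $1/|\Red|$, adjacent to all elements
of $Q$.
\item For each blue set $Q$, there are two adjacent vertices $x_Q\in B$ and $y_Q\in A$, each of cost
$1/|\Blue|$. The vertex $x_Q$ is also adjacent to all elements of $Q$, and $y_Q$ is also adjacent to
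$b$.
\item There is a vertex $z\in A$ of cost $1$, adjacent to $b$.
\end{itemize}
No two priceable vertices are adjacent, so this is a valid instance. Fix $X\sse\Omega$, and let the
vertices of $\Omega\sm X$ be free and those of $X$ unavailable. The follower needs $z_Q$ exactly when
the red set $Q$ intersects $X$. These vertices cost $r(X)$ in total.

Suppose that $b$ is free. For each blue set $Q$, the edge $x_Qy_Q$ must be covered, and buying $x_Q$
takes care of all edges at $x_Q$ and $y_Q$. Hence $\kp(\Omega\sm X,\{b\})=1+r(X)$.

Suppose that $b$ is unavailable. Then the follower must buy $z$ and every $y_Q$, at a total cost of
$2$. In addition, he needs $x_Q$ exactly when the blue set $Q$ intersects $X$. Hence
$\kp(\Omega\sm X,\es)=2+r(X)+g(X)$.

Lemma~\ref{onevertex} applies with $K=W=1$ and $r(\Omega)=1$. It shows that $\OPT$ equals $2$ plus
the value of the system. By Lemma~\ref{gap}, it is NP-hard to distinguish $\OPT\ge3-\frac1h$ from
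$\OPT\le2+\frac2h$. The ratio of these bounds tends to $\frac32$ as $h$ grows.

To obtain unit costs, multiply all costs by $|\Red|\,|\Blue|$. They become positive integers of
polynomial magnitude. Then replace each fixed-cost vertex $v$ by $c(v)$ copies of cost $1$, joining
all copies of adjacent vertices. If a cover omits one copy of $v$, then it contains all neighbors of
that copy, so the other copies can be omitted too. A cheapest cover therefore uses all copies of $v$
or none. So this step preserves $\kp$, and by Lemma~\ref{formula} it preserves $\OPT$.
\end{proof}

\section{Refinement for trees}\label{trees}
We now prove Theorem~\ref{t-trees}. A tree cannot contain an arbitrary set system, but it can encode
a sum that is truncated at a given value. This is enough for NP-hardness.

\begin{lemma}\label{treehard}
The Stackelberg vertex-cover problem is NP-hard on trees, even if $|P_B|=1$.
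\end{lemma}
\begin{proof}
We reduce from Subset Sum~\cite{Kar72}. We are given positive integers $w_1,\ldots,w_k$ and $L$, and
ask whether some subset of the $w_i$ sums to $L$. Let $w_0=\sum_{i=1}^k w_i$.

Start with a path $x,y,b,z$. For each $i\in\{1,\ldots,k\}$, add a path $z_i,a_i,x_i,y_i$, and join
$y_i$ to $x$. The result is a tree, with $a_i,y_i,y,z\in A$ and $z_i,x_i,x,b\in B$. The priceable
vertices are $a_1,\ldots,a_k$ and $b$. The fixed costs are
\[
c(z_i)=w_i,\qquad c(x_i)=c(y_i)=2w_i,\qquad c(x)=c(y)=c(z)=2L.
\]
Let $X\sse P_A$ be the set of withheld vertices, and write $w(X)=\sum_{a_i\in X}w_i$. The follower
needs $z_i$ exactly when $a_i\in X$, which costs $w(X)$.

Suppose that $b$ is free. The disjoint edges $xy$ and $x_iy_i$ force a further cost of at least
$K=2L+2w_0$, and buying $x$ and all the $x_i$ achieves this. So $\kp(P_A\sm X,\{b\})=K+w(X)$.

Suppose that $b$ is unavailable. Then $y$ and $z$ must be bought, at cost $4L$. If the follower buys
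$x$, his best completion is to buy all the $x_i$, for a further total of $2L+2w_0$. If he does not
buy $x$, he needs all the $y_i$, and also $x_i$ for each $a_i\in X$, for a further total of
$2w_0+2w(X)$. Therefore
\[
\kp(P_A\sm X,\es)=K+2L+w(X)+2\min\{L,w(X)\}.
\]

Lemma~\ref{onevertex} applies with $W=2L$, $r(X)=w(X)$ and $g(X)=2\min\{L,w(X)\}$. Here
$g(X)-r(X)=L-|w(X)-L|$. Hence $\OPT=w_0+3L-\min_X|w(X)-L|$, and $\OPT\ge w_0+3L$ if and only if the
Subset Sum instance has a solution.
\end{proof}

For the approximation scheme, we maximize $R$ by dynamic programming after rounding the costs. We
cannot round the original costs, since they may be far larger than $\OPT$. We first use a dual
solution to subtract the part of the cost that every cover pays.

\begin{lemma}\label{fptas}
Given an instance on a tree and $\e\in(0,1)$, one can compute prices that earn at least
$(1-\e)\OPT$ in time polynomial in the input size and $1/\e$.
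\end{lemma}
\begin{proof}
If $\Delta=0$, then $\OPT=0$ and there is nothing to do. So assume that $\Delta>0$. The number
$\kp_0=\kp(P_A,P_B)$ is the minimum cost of a vertex cover of $G[F]$. The vertex-cover LP of a
bipartite graph is integral. By LP duality, we can therefore compute numbers $\lambda_e\ge0$, equal
to zero on the edges that meet $P$, such that $\sum_e\lambda_e=\kp_0$ and
\[
\sigma_v:=c(v)-\sum_{e\ni v}\lambda_e\ \ge\ 0\qquad\text{for all }v\in F.
\]
A cover $C$ contains one or both ends of every edge, so
\begin{equation}\label{excess}
c(C\cap F)-\kp_0=\sum_{v\in C\cap F}\sigma_v+\sum_{e\sse C}\lambda_e.
\end{equation}

\paragraph{Rounding.}
Let $N=|V|+|E|$ and $\eta=\e\Delta/(6N)$. Replace each number $\alpha$ among the $\sigma_v$ and
$\lambda_e$ by the integer $\tilde\alpha=\lfloor\min\{\alpha,\Delta\}/\eta\rfloor$. Call the
right-hand side of~\eqref{excess}, evaluated with these integers, the {\em rounded cost} of $C$. Let
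$\tk(S,T)$ be the least rounded cost of a cover $C$ with $C\cap P\sse S\cup T$. We claim that
\begin{equation}\label{err}
\eta\,\tk(S,T)\ \le\ \kp(S,T)-\kp_0\ \le\ \eta\,\tk(S,T)+N\eta.
\end{equation}
The first inequality holds because we only rounded down. For the second, let $C$ attain $\tk(S,T)$.
If every term of~\eqref{excess} for $C$ is at most $\Delta$, then each of these at most $N$ terms
loses less than $\eta$, and the inequality follows. Otherwise $\eta\,\tk(S,T)\ge\Delta-\eta$, and the
inequality follows from $\kp(S,T)-\kp_0\le\Delta$.

Let $\tilde R(S,T)=\tk(\es,T)+\tk(S,\es)-2\tk(S,T)$. The constant $\kp_0$ cancels in~\eqref{Rdef},
so~\eqref{err} gives $|R(S,T)-\eta\tilde R(S,T)|\le2N\eta$ for every pair. If $(S,T)$ maximizes
$\tilde R$, then by Lemma~\ref{formula} and Theorem~\ref{main}(i), the prices $\price(S,T)$ earn at
least
\[
\OPT-4N\eta\ =\ \OPT-\tfrac23\e\Delta\ \ge\ (1-\e)\OPT.
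\]

\paragraph{Maximizing \boldmath$\tilde R$.}
A pair $(S,T)$ defines three covering problems, numbered $1,2,3$, in which the available priceable
vertices are $T$, $S$ and $S\cup T$, respectively. Root the tree. Consider a subtree consisting of a
vertex $v$ and the full subtrees below some of its children. Given the restriction of $(S,T)$ to this
subtree, let $m_j(1)$ be the least rounded cost in problem $j$ of a cover of the subtree that contains
$v$. Let $m_j(0)$ be the same for covers that omit $v$. The {\em signature} of the restriction is the
tuple of these six numbers. Each of them is $\infty$ or an integer between $0$ and $6N^2/\e$, so
there are polynomially many signatures. We compute all signatures that occur, and store one
restriction for each.

For the subtree consisting of $v$ alone, we have $m_j(0)=0$. If $v\in F$, then
$m_j(1)=\tilde\sigma_v$. If $v\in P$, there are two restrictions, according to whether
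$v\in S\cup T$. In each of them, $m_j(1)$ is $0$ if $v$ is available in problem $j$, and $\infty$
otherwise. Now attach the full subtree of a further child $u$ to the current subtree at $v$. If the
two parts have signatures $m'$ and $m$, respectively, then their union has the signature
\[
m''_j(0)=m_j(0)+m'_j(1),\qquad
m''_j(1)=m_j(1)+\min\bigl\{m'_j(0),\ m'_j(1)+\tilde\lambda_{uv}\bigr\}.
\]
The restrictions to the two parts can be chosen independently. So trying all pairs $(m,m')$ produces
exactly the signatures that occur for the union. At the root, the numbers $\min\{m_j(0),m_j(1)\}$ for
$j=1,2,3$ are $\tk(\es,T)$, $\tk(S,\es)$ and $\tk(S,T)$. The signature thus determines $\tilde R$,
and we return the pair stored with a best signature.
\end{proof}

Lemmas~\ref{treehard} and~\ref{fptas} together prove Theorem~\ref{t-trees}.

\begin{thebibliography}{99}

\bibitem{ALMSS98} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy.
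Proof verification and the hardness of approximation problems. {\em J. ACM}, 45(3), 1998.

\bibitem{AS98} S.~Arora and S.~Safra.
Probabilistic checking of proofs: a new characterization of NP. {\em J. ACM}, 45(1), 1998.

\bibitem{BB16} M.~Ba\"{\i}ou and F.~Barahona.
Stackelberg bipartite vertex cover and the preflow algorithm. {\em Algorithmica}, 74, 2016.

\bibitem{BHK12} P.~Briest, M.~Hoefer, and P.~Krysta.
Stackelberg network pricing games. {\em Algorithmica}, 62, 2012. Preliminary version in STACS 2008.

\bibitem{CDF11} J.~Cardinal, E.~Demaine, S.~Fiorini, G.~Joret, S.~Langerman, I.~Newman, and
O.~Weimann. The Stackelberg minimum spanning tree game. {\em Algorithmica}, 59, 2011.

\bibitem{CDKM00} R.~Carr, S.~Doddi, G.~Konjevod, and M.~Marathe.
On the red-blue set cover problem. In {\em Proc. SODA}, 2000.

\bibitem{DS04} I.~Dinur and S.~Safra.
On the hardness of approximating label-cover. {\em Inform. Process. Lett.}, 89(5), 2004.

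\bibitem{Edm70} J.~Edmonds.
Submodular functions, matroids, and certain polyhedra. In {\em Combinatorial Structures and Their
Applications}, Gordon and Breach, 1970.

\bibitem{EKP23} K.~Eickhoff, L.~Kauther, and B.~Peis.
Stackelberg vertex cover on a path. In {\em Proc. SAGT}, 2023.

\bibitem{JPS22} K.~Jungnitsch, B.~Peis, and M.~Schr\"oder.
Stackelberg max closure with multiple followers. {\em Math. Oper. Res.}, 47(4), 2022.

\bibitem{Kar72} R.~Karp.
Reducibility among combinatorial problems. In {\em Complexity of Computer Computations}, Plenum, 1972.

\bibitem{LMS98} M.~Labb\'e, P.~Marcotte, and G.~Savard.
A bilevel model of taxation and its application to optimal highway pricing.
{\em Management Science}, 44(12), 1998.

\bibitem{Mie08} P.~Miettinen.
On the positive--negative partial set cover problem. {\em Inform. Process. Lett.}, 108(4), 2008.

\bibitem{Raz98} R.~Raz.
A parallel repetition theorem. {\em SIAM J. Comput.}, 27(3), 1998.

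\bibitem{RSM05} S.~Roch, G.~Savard, and P.~Marcotte.
An approximation algorithm for Stackelberg network pricing. {\em Networks}, 46(1), 2005.

\bibitem{Sha71} L.~Shapley.
Cores of convex games. {\em Internat. J. Game Theory}, 1, 1971.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{gap}}\label{app}
A {\em label-cover} instance with alphabet $[q]=\{1,\ldots,q\}$ is a bipartite graph with a nonempty
edge set $\Gamma$, together with a relation $\Pi_e\sse[q]\times[q]$ for each edge $e$. We write edges
as $e=(u,v)$, with $u$ on the left. A labeling $f$ of the vertices satisfies $e$ if
$(f(u),f(v))\in\Pi_e$. We use the following consequence of the PCP theorem and parallel repetition.

\begin{theorem}[\cite{AS98,ALMSS98,Raz98}]\label{lc}
For every $\delta>0$ there is an integer $q$ such that, for label-cover instances with alphabet
$[q]$, it is NP-hard to distinguish between the following two cases: some labeling satisfies all
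edges, or no labeling satisfies more than a $\delta$-fraction of the edges.
\end{theorem}

Apply Theorem~\ref{lc} with $\delta=h^{-7}$. By adding labels that occur in no relation, we may assume
that $h$ divides $q$. Let $t=q/h$. Both $q$ and $t$ are constants.

\paragraph{The construction.}
The ground set $\Omega$ contains a special element $\omega_0$, and an element $(e,i,j)$ for each edge
$e=(u,v)$ and each $(i,j)\in\Pi_e$. We say that $(e,i,j)$ {\em gives} the label $i$ to $u$ and the
label $j$ to $v$. For each edge $e$ there is one blue set, which consists of all elements $(e,i,j)$.

A {\em probe} is a triple consisting of an edge, one of its endpoints $v$, and a label $i\in[q]$. The
set of this probe consists of all elements of $\Omega$ that give $i$ to $v$, whichever edge they come
from. For each ordered $t$-tuple of probes, with repetitions allowed, there is one red set. It
consists of $\omega_0$ together with the union of the sets of these probes. There are
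$(2q|\Gamma|)^t$ red sets, so the system has polynomial size.

For $X\sse\Omega\sm\{\omega_0\}$, let $L_v$ be the set of labels that the elements of $X$ give to
$v$, and let
\[
\ell=\frac1{|\Gamma|}\sum_{(u,v)\in\Gamma}\frac{|L_u|+|L_v|}{2}.
\]
The set of a uniformly random probe intersects $X$ with probability $\ell/q$. Hence
\begin{equation}\label{red}
r(X)=1-(1-\ell/q)^t.
\end{equation}

\paragraph{Completeness.}
Suppose that $f$ satisfies all edges, and let $X=\{(e,f(u),f(v)):e=(u,v)\in\Gamma\}$. Then $g(X)=1$
and $\ell=1$. By~\eqref{red}, $r(X)\le t/q=1/h$. So the system has value at least $1-1/h$.

\paragraph{Soundness.}
Suppose that no labeling satisfies more than a $\delta$-fraction of the edges, and let
$X\sse\Omega$. If $\omega_0\in X$, then $r(X)=1$, so $g(X)-r(X)\le0$. Assume from now on that
$\omega_0\notin X$.

If $\ell\ge h^2$, then~\eqref{red} gives $r(X)\ge1-\exp(-t\ell/q)\ge1-\exp(-h)\ge1-1/h$. So
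$g(X)-r(X)\le1/h$.

Now let $\ell<h^2$. By Markov's inequality, at most a $1/h$-fraction of the edges $(u,v)$ have
$(|L_u|+|L_v|)/2>h^3$. Every other edge has $|L_u|\,|L_v|\le h^6$. Label each vertex $v$
independently and uniformly at random from $L_v$, or arbitrarily if $L_v=\es$. If the blue set of an
edge $e=(u,v)$ intersects $X$, then $L_u\times L_v$ contains a pair of $\Pi_e$, so $e$ is satisfied
with probability at least $1/(|L_u|\,|L_v|)$. The expected fraction of satisfied edges is therefore
at least $\bigl(g(X)-1/h\bigr)h^{-6}$. This is at most $\delta=h^{-7}$, so $g(X)\le2/h$.

In every case $g(X)-r(X)\le2/h$, which proves the lemma. \qed

\end{document}
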